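# Chord Asymptotics and the Onset of Convection in Wide Containers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how Rayleigh–Bénard convection begins in a wide container $L\Omega\times(0,1)$, where $\Omega$ is a bounded planar Lipschitz domain and $L\to\infty$. All walls are no-slip, and the side wall has an arbitrary Biot number. For Rayleigh numbers within $O(L^{-2})$ of the critical value $R_c$ of the infinite layer, the number of growing modes is asymptotic to $L$ times an explicit integral over the chords of $\Omega$. For convex $\Omega$, convection starts at $R_c+\kappa\pi^2(L\operatorname{diam}\Omega)^{-2}+O(L^{-11/5})$, where $\kappa$ is a constant of the infinite layer. The first rolls are concentrated along the longest chords and are perpendicular to them. The classical rule that rolls appear parallel to the shorter side therefore fails in wide rectangular boxes. For the nonlinear equations, the slope of the Nusselt number at onset tends to zero if the longest chords cover a set of zero area.

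**Contents.** 1. Introduction. 2. Problem setup and main results. 3. Preliminaries. 4. Reduction to a scalar problem. 5. Bounds for the spectral sums. 6. Proof of the main theorems. 7. Concluding remarks.

## 1. Introduction

A layer of fluid heated from below starts to move when the Rayleigh number passes a critical value [Ra, Je]. In an infinite layer, linear theory selects the wavelength of the convection rolls but leaves their direction free. In a container, the side wall selects the direction and raises the threshold. Determining these effects is a classical problem of hydrodynamic stability; see [CH].

The problem has two difficulties. A no-slip side wall prevents separation of variables, even in a rectangular box. Moreover, the critical wave vectors fill a circle. A modulation expansion about finitely many roll directions fixes in advance the orientation that is to be found, and gives no lower bound for the threshold.

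We study containers $L\Omega\times(0,1)$ of fixed shape as $L\to\infty$, at Rayleigh numbers
$$R=R_c+\kappa s^2L^{-2}.$$
The effective problem turns out to be the family of Dirichlet operators $-d^2/dx^2$ on all chords of $\Omega$. A chord $I$ carries $\lfloor s|I|/\pi\rfloor$ growing modes, and the total number is obtained by integrating over lines. The longest chords become unstable first. This determines the threshold, and also the position and orientation of every steady convective state close to it. Since these states can occupy a small part of the container, it also limits the heat transport.

The proof begins with a constrained minimization in the vertical variable, which reduces the system to a scalar function on $L\Omega$. A windowed Fourier transform assigns to this function one envelope for each direction. The transform is almost isometric, and it converts the scalar energy into the energy of a derivative along lines. The side wall produces a source supported on a curve, which is negligible because of oscillation in the direction variable. No regularity theory for the Stokes system near the wall is needed.

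Earlier work on this problem is largely numerical or formal. From Galerkin computations, Davis [Da] concluded that rolls in a box appear parallel to the shorter side. Amplitude equations for rolls parallel to the sides were developed in [Se, BS1, SW, DW]. For a box with sides $La\ge Lb$, this ansatz gives the threshold shift $\kappa\pi^2/(La)^2$. We prove that the true shift is asymptotic to $\kappa\pi^2/(L^2(a^2+b^2))$. Two-dimensional and circular containers were treated in [Dr, BS2], and estimates for general cross-sections, aimed at slender cells, are given in [Sh]. Edwards [Ed] found numerically that crossed rolls are preferred in nearly square boxes. We also recall diagonal modes from numerical and formal work on the scalar Swift–Hohenberg model [GC, Jh], and we claim no priority for that observation.

Among rigorous results, the closest are the following. For a compressed clamped plate, whose symbol is also minimal on a sphere, Antunes, Buoso and Freitas [ABF] found the eigenvalue shift for balls and its order of magnitude for general domains. Galkowski, Spence and Wunsch [GSW] showed that the longest ray determines the sharp high-frequency bound for the cut-off Helmholtz resolvent. When the extremum of the symbol is an isolated point, the limit is an elliptic Dirichlet operator on $\Omega$; see [Wi], and [ADFJM] for a quantitative result on Lipschitz domains. As in the latter paper, we eliminate the fast variable by minimizing the energy at a prescribed average. We also use the coherent-state trace inequalities of Berezin and Lieb [Be, Li], and the boundary-layer estimate of Howard and Doering–Constantin [Ho, DC]. We know of no earlier proof of the threshold asymptotics for three-dimensional no-slip containers of general shape, and no earlier version of the counting law.

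Section 2 states the results. Section 3 treats the neutral curve, the envelope transform and the geometry of chords. Section 4 carries out the scalar reduction, and Section 5 bounds the spectral sums. The theorems are proved in Section 6.

## 2. Problem setup and main results

### 2.1. Problem setup

Let $\Omega\subset\mathbb R^2$ be a bounded connected Lipschitz domain. Put $\Omega_L=L\Omega$ and $Q_L=\Omega_L\times(0,1)$, with coordinates $(x,z)$. The velocity $u=(v,w)$, with vertical component $w$, and the deviation $\theta$ from the conductive temperature satisfy
$$\mathrm{Pr}^{-1}(\partial_tu+u\cdot\nabla u)+\nabla p=\Delta u+R\theta e_3,\qquad \operatorname{div}u=0,\qquad \partial_t\theta+u\cdot\nabla\theta=\Delta\theta+w. \tag{2.1}$$
The boundary conditions are
$$u=0\ \text{ on }\partial Q_L,\qquad \theta=0\ \text{ at }z=0,1,\qquad \partial_n\theta+\beta\theta=0\ \text{ on }\partial\Omega_L\times(0,1).$$
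The Biot number $\beta\in[0,\infty]$ may depend on $L$. The value $0$ describes an insulating wall, and $\infty$ means $\theta=0$. Unmarked norms are $L^2$ norms, and the linear theory is complexified.

Let $\mathcal V=\{u\in H_0^1(Q_L)^3:\operatorname{div}u=0\}$. For $\beta<\infty$, let $\mathcal T_\beta$ consist of the $H^1(Q_L)$ functions vanishing at $z=0,1$, and set
$$\mathfrak t_\beta(\theta)=\|\nabla\theta\|^2+\beta\|\theta\|^2_{L^2(\partial\Omega_L\times(0,1))}.$$
Let $\mathcal T_\infty=H_0^1(Q_L)$ and $\mathfrak t_\infty(\theta)=\|\nabla\theta\|^2$. Define
$$\mathfrak g_\beta(w)=\max_{\theta\in\mathcal T_\beta}\big(2\operatorname{Re}\langle w,\theta\rangle-\mathfrak t_\beta(\theta)\big), \tag{2.2}$$
and denote the maximizer by $G_\beta w$. Then $\mathfrak g_\infty\le\mathfrak g_\beta\le\mathfrak g_0$.

The steady linearization of (2.1) has nontrivial solutions at the Rayleigh numbers
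$$R_j=\min_{X\subset\mathcal V,\ \dim X=j}\ \max_{0\ne u\in X}\frac{\|\nabla u\|^2}{\mathfrak g_\beta(w)},\qquad j\ge1.$$
The linearized evolution is self-adjoint for the energy $\mathrm{Pr}^{-1}\|u\|^2+R\|\theta\|^2$, with dissipation form
$$\|\nabla u\|^2+R\,\mathfrak t_\beta(\theta)-2R\operatorname{Re}\langle w,\theta\rangle=\|\nabla u\|^2-R\,\mathfrak g_\beta(w)+R\,\mathfrak t_\beta(\theta-G_\beta w). \tag{2.3}$$
Thus the number of growing modes is $\#\{j:R_j<R\}$, for every $\mathrm{Pr}$. The nonlinear terms conserve the energy, so $R_1$ is also the threshold of unconditional nonlinear stability [Jo].

We call $u\in\mathcal V\setminus\{0\}$ **active at $R$** if $\|\nabla u\|^2\le R\,\mathfrak g_\beta(w)$. By (2.3), the velocity of every marginal mode, every growing mode and every nontrivial steady weak solution of (2.1) is active.

### 2.2. The Rayleigh number near the threshold of the infinite layer

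For $\lambda>0$ and $W\in H_0^2(0,1)$, set
$$\mathfrak a_\lambda(W)=\lambda^{-1}\|W''\|^2+2\|W'\|^2+\lambda\|W\|^2,\qquad \mathfrak b_\lambda(W)=\langle(\lambda-\partial_z^2)^{-1}W,W\rangle,$$
where the inverse has Dirichlet conditions. The neutral Rayleigh number of the infinite layer at wavenumber $\sqrt\lambda$ is
$$\mathcal R(\lambda)=\min_{W\ne0}\mathfrak a_\lambda(W)/\mathfrak b_\lambda(W).$$
Lemma 3.1 shows that $\mathcal R$ has a unique minimizer $\lambda=k^2$, and that it is nondegenerate. We put
$$R_c=\mathcal R(k^2),\qquad \kappa=2k^2\mathcal R''(k^2)>0,\qquad R_L(s)=R_c+\kappa s^2L^{-2}.$$
Let $W_c$ be the minimizing profile at $\lambda=k^2$, normalized by $\sqrt2\int_0^1W_c\sin\pi z\,dz=1$. The familiar values $R_c\approx1707.76$, $k\approx3.116$ and $\kappa\approx0.148R_c$ are not used below.

### 2.3. Main results

Oriented lines are written $\gamma=\mathbb R\omega+p\omega^\perp$, with $\omega\in\mathbb S^1$ and $p\in\mathbb R$. They carry the measure $d\gamma=d\omega\,dp$, where $d\omega$ is arc length. A **chord** of an open set $U$ is a component $I$ of some $\gamma\cap U$. For any set $U$, let $\ell(U)$ be the supremum of the lengths of the segments contained in $U$.

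All the statements below are uniform in $\beta\in[0,\infty]$.

**Theorem 2.1.** *For every $s>0$,*
$$\lim_{L\to\infty}\frac{\#\{j:R_j<R_L(s)\}}{L}=\mathcal N(s):=\frac{k}{2\pi}\int\sum_{I\subset\gamma\cap\Omega}\Big\lfloor\frac{s|I|}{\pi}\Big\rfloor\,d\gamma,$$
*where the sum runs over the chords on $\gamma$.*

**Theorem 2.2.** *For each fixed $j$,*
$$\frac{\kappa\pi^2}{\ell(\overline\Omega)^2}\le\liminf_{L\to\infty}L^2(R_j-R_c)\le\limsup_{L\to\infty}L^2(R_j-R_c)\le\frac{\kappa\pi^2}{\ell(\Omega)^2}.$$
*If $\Omega$ is star-shaped with respect to a disc, then $\ell(\Omega)=\ell(\overline\Omega)=:\ell$ and*
$$R_1=R_c+\frac{\kappa\pi^2}{L^2\ell^2}+O(L^{-11/5}).$$
*In particular, this holds for convex $\Omega$, with $\ell=\operatorname{diam}\Omega$.*

In the next two theorems we assume $\ell(\Omega)=\ell(\overline\Omega)=\ell$. Let $\Sigma$ be the union of the closed segments of length $\ell$ in $\overline\Omega$. Let $\Xi\subset\mathbb S^1$ be the set of their directions, with both orientations. Both sets are compact. We extend functions on $\Omega_L$ by zero and write $\widehat g(\xi)=\int e^{-ix\cdot\xi}g\,dx$.

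**Theorem 2.3.** *Let $U\supset\Sigma$ and $U'\supset k\Xi$ be open in $\mathbb R^2$, and let $\eta>0$. There are $\tau\in(0,1]$ and $L_0$ with the following property. If $L\ge L_0$ and $u$ is active at some $R\le R_1+\tau L^{-2}$, then there is $g\in L^2(\Omega_L)$ such that*
$$\|w-g(x)W_c(z)\|\le CL^{-1}\|g\|,\qquad \int_{x/L\notin U}|g|^2\,dx+\int_{\xi\notin U'}|\widehat g|^2\,d\xi\le\eta\|g\|^2.$$
*Here $C$ depends only on $\Omega$.*

For an $a\times b$ rectangle, the flow thus concentrates on the diagonals, and its wave vectors concentrate on the four points $k(\pm a,\pm b)/\sqrt{a^2+b^2}$. The rolls are parallel to neither side.

A **bounded Leray–Hopf solution** of (2.1) is a real, weakly continuous weak solution in $L^\infty(0,\infty;L^2)\cap L^2_{\rm loc}([0,\infty);\mathcal V\times\mathcal T_\beta)$ which satisfies, for all $t>0$,
$$\Big[\frac{\|u\|^2}{2\,\mathrm{Pr}}\Big]_0^t+\int_0^t\|\nabla u\|^2\le R\int_0^t\langle w,\theta\rangle,\qquad \Big[\frac{\|\theta\|^2}{2}\Big]_0^t+\int_0^t\mathfrak t_\beta(\theta)\le\int_0^t\langle w,\theta\rangle. \tag{2.4}$$
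Its Nusselt number is
$$\mathrm{Nu}=1+\frac1{|\Omega_L|}\limsup_{t\to\infty}\frac1t\int_0^t\langle w,\theta\rangle.$$

**Theorem 2.4.** *Suppose that $\Sigma$ has zero area. For every $\alpha>0$ there are $\tau>0$ and $L_0$, independent of $\mathrm{Pr}$, such that every bounded Leray–Hopf solution satisfies*
$$\mathrm{Nu}-1\le\alpha\,(R-R_1)\qquad\text{if }L\ge L_0\text{ and }R_1\le R\le R_1+\tau L^{-2}.$$

This applies to all convex polygons and all noncircular ellipses. For rolls in the infinite layer, by contrast, the initial slope of $\mathrm{Nu}$ is positive [SLB].

## 3. Preliminaries

From now on $L$ is large, $s$ ranges over a bounded subset of $[0,\infty)$, and
$$\varepsilon=L^{-1/5},\qquad \rho=\varepsilon L=\varepsilon^{-4},\qquad \delta=2ks/L.$$
Constants may depend on $\Omega$ and on the bound for $s$, but not on $L$ or $\beta$.

### 3.1. Properties of the neutral curve

Following [Je], we use sine series. A function $W=\sqrt2\sum c_n\sin n\pi z$ belongs to $H_0^2(0,1)$ exactly when
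$$\sum n^4|c_n|^2<\infty,\qquad \sum_{n\text{ odd}}nc_n=\sum_{n\text{ even}}nc_n=0.$$
For $0<R\le20\pi^4$, put $y=\lambda/\pi^2$, $r=R/\pi^4$ and $p_n=n^2+y$. Then
$$(\mathfrak a_\lambda-R\mathfrak b_\lambda)(W)=\frac{\pi^2}{y}\sum_{n\ge1}d_n|c_n|^2,\qquad d_n=p_n^2-\frac{ry}{p_n}.$$
For $n\ge2$ we have $p_n^3\ge\frac{27}4n^4y\ge108y$, so that $\frac45p_n^2\le d_n\le p_n^2$.

By the Cauchy–Schwarz inequality, this form has a unique minimizer $W_{\lambda,R}\in H_0^2$ under the constraint $c_1=1$. Its even coefficients vanish, and $c_n=-n/(Sd_n)$ for odd $n\ge3$, where
$$S=\sum_{n=3,5,\dots}\frac{n^2}{d_n}.$$
The minimizer is an analytic $H^2_0$-valued function of $(\lambda,R)$. Since $d_n$ increases with $n$, we also have $\|W_{\lambda,R}\|^2\le1+1/(Sd_3)\le10/9$. The minimum equals
$$m(\lambda,R)=\frac{\pi^2F(y,r)}{y(1+y)},\qquad F=(1+y)^3-ry+\frac{1+y}{S}.$$
Orthogonality at the minimizer and the bound $\pi^2d_n/y\ge1$ for $n\ge2$ give, for every $W\in H_0^2$,
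$$(\mathfrak a_\lambda-R\mathfrak b_\lambda)(W)\ge m(\lambda,R)|c_1|^2+\|W-c_1W_{\lambda,R}\|^2. \tag{3.1}$$
In particular, $\mathcal R(\lambda)-R$ has the same sign as $F(y,r)$, and the null space is one-dimensional when $F=0$.

The following fact is usually taken from numerical computation, so we include a proof.

**Lemma 3.1.** *The function $\mathcal R$ has a unique minimizer $k^2$. It is analytic near $k^2$, and $\mathcal R''(k^2)>0$. Moreover, $R_c<20\pi^4$.*

*Proof.* At $(y,r)=(1,20)$,
$$S\ge\sum_{n=3,5,\dots,13}\frac{n^2}{(n^2+1)^2}>0.17>\frac16.$$
Hence $F(1,20)<0$ and $r_c:=R_c/\pi^4<20$. The function $\mathcal R$ is continuous and satisfies $\mathcal R\ge\pi^4(1+y)^3/y$. Its minimum is therefore attained, and only at points with $0<y<4$. These points are the zeros of the nonnegative function $F(\cdot,r_c)$.

Let $0\le y\le4$ and $n\ge3$, and let primes denote derivatives in $y$. From $d_n=p_n^2-r+rn^2/p_n$ we obtain $0<d_n'\le2p_n$, $d_n''>0$, and
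$$d_n-(1+y)d_n'\ge p_n(n^2-2-y)-20\ge7.$$
Consequently,
$$S''\le2\sum\frac{n^2(d_n')^2}{d_n^3}\le-\frac{2S'}{1+y},\qquad \Big(\frac{1+y}S\Big)''=-\frac{2S'+(1+y)S''}{S^2}+\frac{2(1+y)(S')^2}{S^3}\ge0.$$
Thus $F_{yy}\ge6$, and $F(\cdot,r_c)$ has exactly one zero. There $F_y=0$. Also $F_r<0$, because $S$ increases with $r$. The implicit function theorem gives an analytic neutral curve $r(y)$, with $r''=-F_{yy}/F_r>0$ at the minimum. ∎

**Lemma 3.2.** *Let $R=R_L(s)$ and $\mu=\lambda-k^2$. There are absolute constants $m_*,\mu_0,K>0$ such that*
$$m(\lambda,R)=m_*(\mu^2-\delta^2)+O(|\mu|^3+\delta^3)\qquad\text{for }|\mu|\le\mu_0, \tag{3.2}$$
*and, for all $\lambda>0$,*
$$\frac{m(\lambda,R)}{m_*}\ge\frac{\mu^2}{1+K|\mu|}-\delta^2-C\delta^3,\qquad \|W_{\lambda,R}-W_c\|^2\le C\big(\min(\mu^2,1)+\delta^2\big). \tag{3.3}$$

*Proof.* Differentiating $m(\lambda,\mathcal R(\lambda))=0$ shows that, at $(k^2,R_c)$,
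$$m=m_\lambda=0,\qquad m_{\lambda\lambda}=-m_R\mathcal R''=:2m_*>0.$$
Since $R-R_c=\frac12\mathcal R''(k^2)\delta^2$, Taylor's formula gives (3.2).

For small $\mu_0$ and large $K$, this implies the first bound in (3.3) when $|\mu|\le\mu_0$. When $|\mu|\ge\mu_0$, we have $m\ge c(1+\lambda)$. For $y\le4$ this follows from Lemma 3.1, the inequality $F(0,r)>0$ and compactness. For $y\ge4$ it follows from $F\ge\frac9{25}(1+y)^3$. Enlarging $K$ gives the first bound for all $\lambda$.

The second bound holds because $W_{\lambda,R}$ is analytic and uniformly bounded in $L^2$. ∎

### 3.2. The envelope transform

For $\Psi\in C_c^\infty(B_1)$, where $B_1$ is the unit disc, put $\Psi_\rho=\rho^{-3/2}\Psi(\cdot/\rho)$ and
$$T^\Psi f(x,\omega)=\int\Psi_\rho(x-x')e^{-ik\omega\cdot x'}f(x')\,dx',\qquad (x,\omega)\in\mathbb R^2\times\mathbb S^1.$$
The definition extends to compactly supported distributions. Fix a nonnegative radial $\Phi\in C_c^\infty(B_1)$ with $\int_{\mathbb R}|\widehat\Phi(0,\zeta_2)|^2d\zeta_2=k$, and write $T=T^\Phi$. Then
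$$T(\partial_jf)=(\partial_j+ik\omega_j)Tf,\qquad \partial_jT^\Psi f=\rho^{-1}T^{\partial_j\Psi}f. \tag{3.4}$$
For a line $\gamma$ with direction $\omega$, let $T_\gamma f$ be the restriction of $Tf(\cdot,\omega)$ to $\gamma$. By Fubini's theorem,
$$\int\|T_\gamma f\|^2\,d\gamma=\|Tf\|^2. \tag{3.5}$$
Finally, let $D=-\Delta-k^2$ on $\mathbb R^2$.

**Lemma 3.3.**

(a) *We have $\|T^\Psi\|\le C_\Psi$. The operator $T^*T$ is a Fourier multiplier whose symbol $M$ satisfies*
$$M\le1+C\rho^{-1},\qquad |M(\xi)-1|\le C\big(\rho^{-1}+\rho\,\big||\xi|-k\big|\big).$$

(b) *For $e\in H^1(\gamma)$,*
$$\frac k{2\pi}\big(\|e\|^2-C\rho^2\|e'\|^2\big)\le\|T_\gamma^*e\|^2\le\frac k{2\pi}\|e\|^2,$$
$$\|DT_\gamma^*e\|\le2k\sqrt{\frac k{2\pi}}\,\|e'\|+C\rho^{-2}\|e\|,\qquad \big\||D|^{j/2}T_\gamma^*e\big\|^2\le C\rho^{-j}\|e\|^2\quad(j=3,5).$$

(c) *Let $\nu$ be a compactly supported positive measure with $\nu(B(x,r))\le\Lambda r$ for all $x$ and all $r\ge1$. Then*
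$$\|T^\Psi(b\nu)\|^2\le C_\Psi\Lambda\rho^{-1/2}\|b\|^2_{L^2(\nu)}.$$

*Proof.* (a) By Plancherel's theorem, $(T^\Psi)^*T^\Psi$ has the symbol
$$\rho\int_{\mathbb S^1}\big|\widehat\Psi(\rho(\xi-k\omega))\big|^2d\omega.$$
This is uniformly bounded, since $\widehat\Psi$ decays rapidly. Define
$$h(\zeta_1)=\frac1k\int|\widehat\Phi(\zeta_1,\zeta_2)|^2d\zeta_2=\frac{2\pi}k\int\Big|\int\Phi(x)e^{-ix_1\zeta_1}dx_1\Big|^2dx_2.$$
Since $\Phi\ge0$, we have $0\le h\le h(0)=1$. Hence $1-h(\zeta_1)\le C\min(\zeta_1^2,|\zeta_1|)$.

The symbol $M$ is radial, so take $\xi=(|\xi|,0)$ and $\omega=(\cos\phi,\sin\phi)$. The range $|\phi|\ge\pi/4$ contributes $O(\rho^{-1})$. In the remaining range, substitute $\zeta_2=-\rho k\sin\phi$. Then
$$\rho(\xi-k\omega)=\big(\rho(|\xi|-k)+O(\zeta_2^2/\rho),\ \zeta_2\big),\qquad \rho\,|d\phi|=k^{-1}\big(1+O(\zeta_2^2/\rho^2)\big)|d\zeta_2|.$$
The function $|\widehat\Phi|^2$ and its gradient decay rapidly in $\zeta_2$, uniformly in $\zeta_1$. Therefore $M(\xi)=h(\rho(|\xi|-k))+O(\rho^{-1})$, which proves (a).

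(b) For $\xi=(k+\zeta_1)\omega+\zeta_2\omega^\perp$,
$$|\widehat{T_\gamma^*e}(\xi)|^2=\rho\,|\widehat\Phi(\rho\zeta)|^2|\widehat e(\zeta_1)|^2,\qquad |\xi|^2-k^2=2k\zeta_1+|\zeta|^2.$$
Now integrate in $\zeta_2$, using
$$\int\rho|\widehat\Phi(\rho\zeta)|^2d\zeta_2=k\,h(\rho\zeta_1),\qquad \int\rho|\widehat\Phi(\rho\zeta)|^2|\zeta|^jd\zeta_2\le C_j\rho^{-j}.$$
The stated bounds follow from those for $h$.

(c) The squared norm is a quadratic form in $b\nu$ with kernel
$$2\pi J_0(k|x'-x''|)\int\Psi_\rho(x-x')\overline{\Psi_\rho(x-x'')}\,dx,$$
where $J_0$ is the Bessel function. The kernel vanishes for $|x'-x''|>2\rho$ and is bounded by $C\rho^{-1}(1+|x'-x''|)^{-1/2}$. Summing over dyadic annuli bounds its absolute $\nu$-integral in either variable by $C\Lambda\rho^{-1/2}$. Schur's test gives (c). ∎

### 3.3. Chords of a Lipschitz domain

For a bounded open set $U$, define
$$\mathcal M_U(\sigma)=\frac k{2\pi}\int\sum_{I\subset\gamma\cap U}\ \sum_{n\ge1}\Big(\sigma-\frac{\pi^2n^2}{|I|^2}\Big)_+d\gamma.$$
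The integrand is a Riesz mean of the Dirichlet Laplacian on $\gamma\cap U$, so it increases with $U$. A compact segment in $U$ remains in $U$ under small motions. Hence
$$\mathcal M_U(\sigma)>0\iff\sigma>\pi^2/\ell(U)^2. \tag{3.6}$$
Put
$$\Omega^{\varepsilon}=\{x:\operatorname{dist}(x,\Omega)<\varepsilon\},\qquad \Omega^{-\varepsilon}=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>\varepsilon\}.$$

**Lemma 3.4.** *As $\varepsilon\to0$ and $\sigma'\to\sigma$, we have $\mathcal M_{\Omega^{\pm\varepsilon}}(\sigma')\to\mathcal M_\Omega(\sigma)$. Moreover, $\mathcal N$ is continuous and $\mathcal M_\Omega'(s^2)=\mathcal N(s)$ for $s>0$.*

*Proof.* Fix $\omega$, and apply the area formula to the Lipschitz function $x\cdot\omega^\perp$ on each boundary graph. For almost every $p$, the line meets $\partial\Omega$ in finitely many points, and at each of them the boundary has a tangent transversal to the line. The line therefore passes between $\Omega$ and $\mathbb R^2\setminus\overline\Omega$ at each such point.

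Such a line contains finitely many chords of $\Omega$. Their closures are disjoint and have union $\gamma\cap\overline\Omega$. Given $\eta>0$, for small $\varepsilon$ the sets $\gamma\cap\Omega^{\pm\varepsilon}$ contain these chords shortened by $\eta$, and are contained in these chords lengthened by $\eta$. The integrands thus converge almost everywhere. They are dominated by the integrand for a large disc, which proves the first assertion.

Next fix $l>0$. Two distinct circles of radius $l$ share at most two points, so only countably many of them meet $\partial\Omega$ in positive length. By Fubini's theorem,
$$\{(x,x')\in\partial\Omega\times\partial\Omega:|x-x'|=l\}$$
is null for the product of arc lengths. In arc-length parameters, the map from a pair of distinct boundary points to the line through them is locally Lipschitz. Hence almost no line contains a chord of length $l$.

Taking $l=\pi n/s$ and using dominated convergence shows that $\mathcal N$ is continuous at $s$. Finally, $\mathcal M_\Omega(\sigma)=\int_0^\sigma\mathcal N(\sqrt{\sigma'})\,d\sigma'$. ∎

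## 4. Reduction to a scalar problem

### 4.1. The envelope of an active field

Let $A$ be the nonnegative Neumann Laplacian on $\Omega_L$. Let $\phi_j$ be a real orthonormal eigenbasis, with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$. To $u\in\mathcal V$ we associate
$$f=\sqrt2\int_0^1w\sin\pi z\,dz\in H_0^1(\Omega_L),\qquad g=\big(1+K|A-k^2|\big)^{-1}f\in D(A).$$
The map $u\mapsto g$ is linear and does not depend on $s$.

**Proposition 4.1.** *We have $R_1\ge R_c$. If $u$ is active at $R=R_L(s)$, then $g\ne0$ and*
$$\|w-gW_c\|\le CL^{-1}\|g\|, \tag{4.1}$$
$$\|T^*Tg-g\|\le C\varepsilon\|g\|, \tag{4.2}$$
$$L\|\omega\cdot\nabla_xTg\|\le(s+C\varepsilon)\|g\|. \tag{4.3}$$

*Proof. Step 1. Expansion in Neumann modes.* Let $W_j(z)=\int_{\Omega_L}w\phi_j\,dx$. Since $u$ is divergence-free and vanishes on the boundary,
$$W_j'=\int_{\Omega_L}v\cdot\nabla\phi_j\,dx.$$
Thus $W_j\in H_0^2(0,1)$ and $W_0=0$. The fields $\lambda_j^{-1/2}\nabla\phi_j$, $j\ge1$, are orthonormal, so
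$$\|\partial_zv\|^2\ge\sum_{j\ge1}\lambda_j^{-1}\|W_j''\|^2.$$
Also,
$$\|\nabla_xv\|^2\ge\|\operatorname{div}_xv\|^2=\sum\|W_j'\|^2,\qquad \|\nabla w\|^2=\sum\big(\|W_j'\|^2+\lambda_j\|W_j\|^2\big).$$
It follows that
$$\|\nabla u\|^2\ge\sum_{j\ge1}\mathfrak a_{\lambda_j}(W_j),\qquad \mathfrak g_\beta(w)\le\mathfrak g_0(w)=\sum_{j\ge1}\mathfrak b_{\lambda_j}(W_j).$$
This proves $R_1\ge R_c$.

Now let $u$ be active. Put $\mu_j=\lambda_j-k^2$ and $f_j=\langle f,\phi_j\rangle$, which is the first sine coefficient of $W_j$. By (3.1) and (3.3),
$$\sum_{j\ge1}\frac{\mu_j^2|f_j|^2}{1+K|\mu_j|}+\frac1{m_*}\sum_{j\ge1}\|W_j-f_jW_{\lambda_j,R}\|^2\le(\delta^2+C\delta^3)\|f\|^2. \tag{4.4}$$
Together with the second bound in (3.3), this gives $\|w-fW_c\|\le C\delta\|f\|$. An active field has $w\ne0$, so $f\ne0$.

Since $1+\lambda_j\le C(1+K|\mu_j|)$, (4.4) also gives
$$\|(A-k^2)g\|\le(\delta+C\delta^2)\|f\|,\qquad \|f-g\|_{H^1(\Omega_L)}\le C\delta\|f\|. \tag{4.5}$$
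Hence $\|f\|\le(1+C\delta)\|g\|$, and (4.1) follows.

Rescaling the inequality $\|\varphi\|^2_{L^2(\partial\Omega)}\le C\|\varphi\|\,\|\varphi\|_{H^1(\Omega)}$ shows that the trace maps $H^1(\Omega_L)\to L^2(\partial\Omega_L)$ are bounded uniformly in $L\ge1$. Since $f$ has zero trace,
$$\|g\|_{L^2(\partial\Omega_L)}\le C\delta\|g\|. \tag{4.6}$$

*Step 2. Concentration on the critical circle.* Restricting test functions from $\mathbb R^2$ to $\Omega_L$ gives
$$\langle(1-\Delta)^{-1}f,f\rangle=\max_{\varphi\in H^1(\mathbb R^2)}\big(2\operatorname{Re}\langle f,\varphi\rangle-\|\varphi\|^2_{H^1(\mathbb R^2)}\big)\le\langle(1+A)^{-1}f,f\rangle.$$
Now use the identity
$$\frac{(\lambda-k^2)^2}{1+\lambda}=\lambda-1-2k^2+\frac{(1+k^2)^2}{1+\lambda}.$$
Because $f\in H_0^1(\Omega_L)$, the affine part gives the same quadratic form for $A$ as for $-\Delta$ on $\mathbb R^2$. Therefore, by (4.4),
$$\frac1{4\pi^2}\int\frac{(|\xi|^2-k^2)^2}{1+|\xi|^2}|\widehat f|^2d\xi\le\sum\frac{\mu_j^2|f_j|^2}{1+\lambda_j}\le C\delta^2\|f\|^2.$$
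The weight on the left is at least $c(|\xi|-k)^2$. Lemma 3.3(a) yields $\|T^*Tf-f\|\le C(\rho^{-1}+\rho\delta)\|f\|$. Combined with (4.5), this proves (4.2).

*Step 3. The derivative along lines.* Let $\nu$ be arc length on $\partial\Omega_L$, and let $n$ be the outer normal. Then $\nu(B(x,r))\le Cr$, uniformly in $L$. Since $g\in D(A)$, Green's formula shows that its zero extension satisfies
$$(\Delta+k^2)g=(k^2-A)g-\operatorname{div}(gn\,\nu)\qquad\text{in }\mathcal D'(\mathbb R^2).$$
Applying $T$ and using (3.4), we obtain
$$2ik\,\omega\cdot\nabla_xTg=T\big((k^2-A)g\big)-\rho^{-2}T^{\Delta\Phi}g-\sum_{j=1}^2\big(ik\omega_jT+\rho^{-1}T^{\partial_j\Phi}\big)(gn_j\nu).$$
Lemma 3.3(a), (c) and the bounds (4.5), (4.6) give
$$2k\|\omega\cdot\nabla_xTg\|\le\big((1+C\varepsilon)\delta+C\rho^{-2}+C\rho^{-1/4}\delta\big)\|g\|.$$
Since $\rho^{-1/4}=\varepsilon$ and $\rho^{-2}=\varepsilon^3/L$, this is (4.3). ∎

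### 4.2. Construction of trial fields

For a constant $C_0>0$ chosen below, define on $H_0^5(\Omega_L)$ the form
$$\mathfrak h(\psi)=\frac{L^2}{4k^2}\Big(\|D\psi\|^2+C_0\big\||D|^{3/2}\psi\big\|^2+C_0\big\||D|^{5/2}\psi\big\|^2\Big),$$
where $D$ acts on the zero extension. For fixed $L$, the form norm is equivalent to the $H^5$ norm. Hence $\mathfrak h$ has eigenvalues $0\le\sigma_1\le\sigma_2\le\cdots$ tending to infinity, with an orthonormal eigenbasis $\psi_j$ of $L^2(\Omega_L)$.

Define $s_j\ge0$ by $R_j=R_L(s_j)$.

**Proposition 4.2.** *If $C_0$ is large enough, then $s_j^2\le\sigma_j+CL^{-1}$ for all $j$ such that $\sigma_j$ lies in a fixed bounded set.*

*Proof.* For real $(W,\Theta)\in H_0^2(0,1)\times H_0^1(0,1)$, let
$$J_{\lambda,R}(W,\Theta)=\mathfrak a_\lambda(W)-2R\langle W,\Theta\rangle+R\big(\|\Theta'\|^2+\lambda\|\Theta\|^2\big).$$
Under the constraint $c_1=1$, the minimum of $J_{\lambda,R}$ is $m(\lambda,R)$. It is attained at the pair $\big(W_{\lambda,R},(\lambda-\partial_z^2)^{-1}W_{\lambda,R}\big)$, which is analytic in $(\lambda,R)$. Let $(W_c+\mu\dot W,\ \Theta_c+\mu\dot\Theta)$ be its first-order Taylor polynomial in $\mu=\lambda-k^2$ at $R=R_c$. For $R=R_L(s)$, set
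$$P(\lambda)=\lambda^2J_{\lambda,R}(W_c+\mu\dot W,\ \Theta_c+\mu\dot\Theta).$$

The Taylor polynomial satisfies the constraint. For $|\mu|\le\mu_0$ it differs from the minimizer by $O(\mu^2+\delta^2)$, so $P=\lambda^2m+O(\mu^4+\delta^4)$ there. Moreover, $P$ is a polynomial of degree at most five with bounded coefficients. By (3.2), for large $C_0$,
$$P(\lambda)\le k^4m_*\big(\mu^2+C_0|\mu|^3+C_0|\mu|^5-\delta^2+C\delta^3\big)\qquad\text{for all }\lambda\ge0. \tag{4.7}$$

For $\psi\in C_c^\infty(\Omega_L)$, put
$$Y=\psi W_c+(D\psi)\dot W,\qquad u=(\nabla_x\partial_zY,\,-\Delta_xY),\qquad \theta=-\Delta_x\big(\psi\Theta_c+(D\psi)\dot\Theta\big).$$
Then $u\in\mathcal V$ and $\theta\in H_0^1(Q_L)$. Use $\theta$ as a competitor in (2.2), and apply Plancherel's theorem in $x$. By (4.7),
$$\|\nabla u\|^2-R\,\mathfrak g_\beta(w)\le\frac1{4\pi^2}\int P(|\xi|^2)|\widehat\psi|^2d\xi\le\frac{4k^6m_*}{L^2}\Big(\mathfrak h(\psi)-(s^2-CL^{-1})\|\psi\|^2\Big).$$
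Suppose $s^2>\sigma_j+CL^{-1}$. By density, the right side is negative definite on a $j$-dimensional subspace of $C_c^\infty(\Omega_L)$. The map $\psi\mapsto u$ is then injective on this subspace, and $R_j<R_L(s)$. ∎

## 5. Bounds for the spectral sums

We now apply the Berezin–Lieb argument, with lines as the points of phase space.

**Proposition 5.1.** *Uniformly for $\sigma$ in bounded subsets of $[0,\infty)$,*
$$(1-C\varepsilon)\,\mathcal M_{\Omega^{-\varepsilon}}(\sigma-C\varepsilon)\le\frac1L\sum_j(\sigma-s_j^2)_+\le\mathcal M_{\Omega^{\varepsilon}}(\sigma+C\varepsilon).$$

*Proof.* For a chord $I$ of $L\Omega^{\pm\varepsilon}$, let $e_{I,n}$ be its $n$th normalized Dirichlet eigenfunction, extended by zero to the line. Put
$$\sigma_{I,n}=L^2\|e_{I,n}'\|^2=\frac{\pi^2n^2L^2}{|I|^2}.$$
By scaling, for every $\sigma'$,
$$\frac k{2\pi}\int\sum_{I,n}(\sigma'-\sigma_{I,n})_+\,d\gamma=L\,\mathcal M_{\Omega^{\pm\varepsilon}}(\sigma'). \tag{5.1}$$

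*Step 1. The upper bound.* Let $s_1,\dots,s_N$ be the values with $s_j^2<\sigma$, and let $X_j$ be the span of the first $j$ marginal velocity fields. Every nonzero element of $X_j$ is active at $R_j$. By Proposition 4.1, the map $u\mapsto g$ is injective on $X_N$. The Gram–Schmidt process therefore gives orthonormal functions $g_1,\dots,g_N$, with $g_j$ in the image of $X_j$.

By (4.2) and (4.3), for $\sigma'=\sigma+C\varepsilon$ with $C$ large,
$$\sigma-s_j^2\le\sigma'\|Tg_j\|^2-L^2\|\omega\cdot\nabla_xTg_j\|^2.$$
The function $T_\gamma g_j$ is smooth and compactly supported in $\gamma\cap L\Omega^\varepsilon$. Expanding it in the basis $e_{I,n}$ and summing over $j$, we get
$$\sum_{j=1}^N(\sigma-s_j^2)\le\int\sum_{I,n}(\sigma'-\sigma_{I,n})\sum_{j=1}^N|\langle g_j,T_\gamma^*e_{I,n}\rangle|^2\,d\gamma.$$
By Bessel's inequality and Lemma 3.3(b), the innermost sum lies between $0$ and $k/2\pi$. The upper bound follows from (5.1).

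*Step 2. The lower bound.* By Proposition 4.2, with $\sigma'=\sigma-CL^{-1}$,
$$\sum_j(\sigma-s_j^2)_+\ge\sum_j(\sigma'-\sigma_j)_+.$$
Let $I$ be a chord of $L\Omega^{-\varepsilon}$, and suppose $\sigma_{I,n}\le\sigma$. Since $\rho=\varepsilon L$, the function $\psi=T_\gamma^*e_{I,n}$ belongs to $C_c^\infty(\Omega_L)$. We have $\rho^2L^{-2}=\varepsilon^2$, $L\rho^{-2}=\varepsilon^3$ and $L^2\rho^{-3}=\varepsilon^2$. Lemma 3.3(b) thus gives
$$\frac k{2\pi}(\sigma-C\varepsilon-\sigma_{I,n})\le\sigma'\|\psi\|^2-\mathfrak h(\psi)\le\sum_j(\sigma'-\sigma_j)_+|\langle e_{I,n},T_\gamma\psi_j\rangle|^2.$$
Sum over the pairs $(I,n)$ on $\gamma$ for which the left side is positive. By Bessel's inequality,
$$\frac k{2\pi}\sum_{I,n}(\sigma-C\varepsilon-\sigma_{I,n})_+\le\sum_j(\sigma'-\sigma_j)_+\|T_\gamma\psi_j\|^2.$$
Now integrate in $\gamma$, and use (5.1), (3.5) and $\|T\|^2\le1+C\varepsilon$. ∎

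## 6. Proof of the main theorems

### 6.1. The number of growing modes and the threshold

*Proof of Theorem 2.1.* By Proposition 5.1 and Lemma 3.4, the convex functions
$$\sigma\mapsto L^{-1}\sum_j(\sigma-s_j^2)_+$$
converge pointwise to the differentiable function $\mathcal M_\Omega$. Their left derivatives $L^{-1}\#\{j:s_j^2<\sigma\}$ therefore converge to $\mathcal N(\sqrt\sigma)$. This holds for every choice of $\beta=\beta(L)$, so the convergence is uniform in $\beta$. ∎

*Proof of Theorem 2.2.* Proposition 5.1 and (3.6) give
$$\frac{\pi^2}{\ell(\Omega^{\varepsilon})^2}-C\varepsilon\le s_1^2\le\frac{\pi^2}{\ell(\Omega^{-\varepsilon})^2}+C\varepsilon. \tag{6.1}$$
By compactness, $\ell(\Omega^\varepsilon)\to\ell(\overline\Omega)$. This proves the lower bound for every $j$. For $s>\pi/\ell(\Omega)$ we have $\mathcal N(s)>0$, so Theorem 2.1 proves the upper bound.

Suppose $\Omega$ is star-shaped with respect to a disc, which we centre at the origin. Taking convex combinations with points of the disc shows that
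$$(1-C\varepsilon)\Omega\subset\Omega^{-\varepsilon}\subset\Omega^\varepsilon\subset(1+C\varepsilon)\Omega.$$
Hence $\ell(\overline\Omega)=\ell(\Omega)$ and $\ell(\Omega^{\pm\varepsilon})=\ell+O(\varepsilon)$. Now (6.1) gives the expansion of $R_1$, with error $O(\varepsilon L^{-2})=O(L^{-11/5})$. ∎

### 6.2. Position and orientation of the rolls

*Proof of Theorem 2.3.* The first estimate is (4.1). For the second, it suffices to consider sequences $L\to\infty$ and $\tau\to0$, with $\|g\|=1$, and to show that both integrals tend to zero. By Theorem 2.2, the fields are active at $R_L(s)$ with $s\to\pi/\ell$.

Choose open sets $U_1\supset\Sigma$ and $V_1\supset\Xi$, in $\mathbb R^2$ and $\mathbb S^1$ respectively, with $U_1\Subset U$ and $k\overline{V_1}\subset U'$. By compactness, there is $\ell'\in(0,\ell)$ such that, for small $\varepsilon$, every chord of $\Omega^\varepsilon$ longer than $\ell'$ lies in $U_1$ and has its direction in $V_1$.

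Split $Tg=E_1+E_2$, where $E_1$ is the restriction of $Tg$ to those $(x,\omega)$ for which the chord of $\Omega^\varepsilon$ through $x/L$ in direction $\omega$ is longer than $\ell'$. Poincaré's inequality on each chord and (4.3) give
$$\frac{\pi^2}{\ell(\Omega^\varepsilon)^2}\|E_1\|^2+\frac{\pi^2}{\ell'^2}\|E_2\|^2\le\frac{\pi^2}{\ell^2}+o(1).$$
By (4.2), $\|E_1\|^2+\|E_2\|^2\to1$. Since $\ell(\Omega^\varepsilon)\to\ell>\ell'$, it follows that $\|E_2\|\to0$. Using (4.2) again, $\|g-T^*E_1\|\to0$.

The function $T^*E_1$ is supported within distance $\rho=\varepsilon L$ of $LU_1$, and hence in $LU$ for large $L$. Its Fourier transform is
$$\int_{V_1}\widehat{\Phi_\rho}(\xi-k\omega)\,\widehat{E_1}(\xi-k\omega,\omega)\,d\omega.$$
For $\xi\notin U'$ and $\omega\in V_1$, the distance $|\xi-k\omega|$ is bounded below, so the first factor is $O(\rho^{-1})$. The $L^2$ norm of this Fourier transform outside $U'$ is therefore $O(\rho^{-1})$. ∎

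### 6.3. Heat transport

*Proof of Theorem 2.4.* In this proof, $C$ is also independent of $\alpha$ and of the small parameters $\eta$ and $d$. It suffices to prove the bound with $C\alpha$ in place of $\alpha$.

*Step 1. A localization inequality.* Choose $\chi_0\in C_c^\infty(\mathbb R^2;[0,1])$ equal to $1$ on an open set $U\supset\Sigma$, with support of area at most $\alpha$. Put
$$\chi(x)=\chi_0(x/L)\min\{1,\ \varepsilon\operatorname{dist}(x,\partial\Omega_L)\},\qquad x\in\Omega_L.$$
Then $\chi$ vanishes on $\partial\Omega_L$, and $\|\nabla\chi\|_\infty\to0$.

The collar $\Gamma=\{x\in\Omega_L:\operatorname{dist}(x,\partial\Omega_L)<1/\varepsilon\}$ satisfies $|\Gamma\cap B(x,r)|\le Cr/\varepsilon$ for all $x$ and $r$. By Lemma 3.3(c),
$$\|\mathbf 1_\Gamma T^*\|^2=\|T\mathbf 1_\Gamma\|^2\le C\varepsilon^{-1}\rho^{-1/2}=C\varepsilon.$$
With (4.2), this gives $\|g\|^2_{L^2(\Gamma)}\le C\varepsilon\|g\|^2$ for active fields.

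Let $\tau_0$ be given by Theorem 2.3 for $U$, $U'=\mathbb R^2$ and $\eta\in(0,1)$. Set
$$\mathcal D(u)=\|\nabla u\|^2-R_1\mathfrak g_\beta(w)\ge0.$$
If $u$ is active at $R_1+\tau_0L^{-2}$, then $\|(1-\chi)w\|^2\le C\eta\|w\|^2$ for large $L$. Otherwise, $\mathcal D(u)\ge c\tau_0L^{-2}\|\nabla u\|^2$. Since $\|w\|\le\|\nabla u\|$, every $u\in\mathcal V$ satisfies
$$\|(1-\chi)w\|^2\le C\eta\|\nabla u\|^2+C\tau_0^{-1}L^2\mathcal D(u). \tag{6.2}$$

*Step 2. Time averages.* Let a bar denote the limit of time averages along a sequence realizing the upper limit in $\mathrm{Nu}$. After passing to a subsequence, all the averages below converge. Put $q=\overline{\langle w,\theta\rangle}=|\Omega_L|(\mathrm{Nu}-1)$. By (2.4),
$$\overline{\|\nabla u\|^2}\le Rq,\qquad \overline{\mathfrak t_\beta(\theta)}\le q. \tag{6.3}$$
Poincaré's inequality in $z$ then gives $\overline{\|u\|^2}+\overline{\|\theta\|^2}\le Cq$.

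Let $\vartheta=\theta-G_\beta w$. Apply (2.3) with $R_1$ in place of $R$, and use (6.3). This yields
$$\overline{\mathcal D(u)}+R_1\overline{\mathfrak t_\beta(\vartheta)}\le(R-R_1)q. \tag{6.4}$$
Take $\tau=\eta\tau_0$. By (6.2)–(6.4),
$$\overline{\|(1-\chi)w\|^2}\le C\eta q. \tag{6.5}$$

*Step 3. Testing the temperature equation.* For $0<d<1/2$, let $B=(0,d)\cup(1-d,1)$. Define $Z\in H_0^1(0,1)$ by $Z'=1-(2d)^{-1}\mathbf 1_B$. Then $|Z|\le1$ and $\varphi=\chi(x)Z(z)\in H_0^1(Q_L)$. Since $\theta$ is bounded in $L^2$, the averaged temperature equation gives
$$\overline{\mathfrak t_\beta(\vartheta,\varphi)}=\overline{\int_{Q_L}\theta\,u\cdot\nabla\varphi}.$$
The integral on the right equals
$$\langle w,\theta\rangle-\langle(1-\chi)w,\theta\rangle-\frac1{2d}\int_{\Omega_L\times B}\chi w\theta+\int_{Q_L}Z\theta\,v\cdot\nabla\chi.$$
Both $w$ and $\theta$ vanish on the plates, so
$$\int_{\Omega_L\times B}|w\theta|\le d^2\|\partial_zw\|\,\|\partial_z\theta\|.$$
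Using (6.3) and (6.5), we find
$$\overline{\mathfrak t_\beta(\vartheta,\varphi)}\ge\big(1-C\sqrt\eta-Cd-C\|\nabla\chi\|_\infty\big)q.$$
Fix $\eta$ and $d$, independently of $\alpha$, so that the right side is at least $q/2$ for large $L$. Then $\mathfrak t_\beta(\varphi)=\|\nabla\varphi\|^2\le C\alpha L^2$. The Cauchy–Schwarz inequality and (6.4) give
$$q^2\le C\alpha L^2(R-R_1)\,q.$$
Hence $\mathrm{Nu}-1\le C\alpha(R-R_1)$. ∎

## 7. Concluding remarks

At order $L^{-2}$, the onset of convection depends on the container only through its chords. It does not depend on the thermal properties of the side wall. The limit is taken at fixed shape, so it does not conflict with computations for small boxes or narrow channels. The pattern statement concerns a window of width $\tau L^{-2}$ above threshold and makes no claim about developed convection.

Several questions remain. We do not claim that the exponent $11/5$ is optimal. For nonconvex domains with $\ell(\Omega)<\ell(\overline\Omega)$, the counting law holds, but Theorem 2.2 only bounds the first eigenvalue from both sides. It would also be of interest to find the transverse profile of the first mode, and the nonlinear competition between chords when $s$ is well above $\pi/\ell$.
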